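\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\n}{\nonumber}

\begin{document}

\title{Sharp two-sided bounds on the diffusion coefficient of trapped particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that equilibrium fluctuations of time averages determine the free-space diffusion coefficient of trapped particles, even if the trap is anharmonic, the particles interact and the motion is underdamped.
From measurements at finitely many averaging times we construct a lower bound, and we obtain the sharp bound on its error.
When one coordinate is observed, the lower bound is the best that the data allow.
It converges to the true value as averaging times are added, even from a fixed range of long times.
For identical particles in a polynomial trap, finitely many moments of the particle cloud at two arbitrary averaging times give the exact value, for any mass and any translation-invariant interaction.
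No force has to be applied or measured.
\end{abstract}

\maketitle

Many small particles can only be observed while they are held in a trap, so their free-space diffusion coefficient $D$ has to be inferred from confined motion.
One way is to analyze increments over times too short for the forces to act appreciably \cite{Fri20,Bru20}.
Another is to use the fluctuations of time averages, a standard method for harmonic traps \cite{Hum05}.
Dechant \cite{Dec18} showed that, for any potential and any damping, the position $x$ and its average $\bar x$ over a time $t$ satisfy
\begin{align}
D \geq D^* = \lim_{t\to\infty} \frac{2\av{\Delta x^2}^2}{t\av{\Delta \bar x^2}_t} . \label{old}
\end{align}
Equality holds for independent particles in a harmonic trap.
In other situations the loss can be large.
In the simulations of Ref.~\cite{Dec18}, interactions and weak damping reduced $D^*$ to half of $D$, and the same work notes that barrier crossing spoils the estimate.

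Equation~\eqref{old} follows from the fluctuation-response inequality \cite{Dec20} and has since been extended in several directions.
It is a special case of a variational formula for correlation times \cite{Dec23}.
It also has a finite-frequency version, which becomes an equality for fully observed linear systems and in the limit of high frequency \cite{Dec26}.
Exact fluctuation-response relations express the remainder in such inequalities through local response functions \cite{Kwo26,Vu26}, and the friction can be obtained from force fluctuations if the force is known \cite{Dal17}.
To our knowledge, three questions remain open for a passive measurement of positions.
What is the best bound that a given finite set of variances implies?
How far from $D$ can it be?
Can finitely many variances give $D$ exactly in a nonlinear, interacting system?

Here we answer these questions using exponentially weighted time averages.
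We construct an estimate $D_n^* \leq D$ from $n$ averaging times and bound its error by a product of two factors.
One measures how well the recorded observables could approximate the force, and the other depends only on the averaging times.
The second factor can be made arbitrarily small when a single particle is tracked, while the first can be made to vanish when the whole cloud is imaged.
The result requires neither a long-time limit nor an assumption on how fast the system relaxes.

\textit{Model and bounds.}
Let $\bm x = (x_1,\ldots,x_N)$ collect the Cartesian coordinates of particles with mobility $\mu$ in a bath at temperature $T$, with $k_\text{B}=1$.
They obey
\begin{align}
m_j \ddot x_j = -\dot x_j/\mu - \partial_j U(\bm x) + \sqrt{2T/\mu}\,\xi_j , \label{langevin}
\end{align}
with independent unit white noises $\xi_j$ and $D = \mu T$.
The masses $m_j \geq 0$ are arbitrary, and $m_j=0$ describes overdamped motion.
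The potential $U$ contains the trap and the interactions.
We assume that Eq.~\eqref{langevin} has a stationary solution with the Boltzmann-Gibbs distribution, invariant under time reversal.
Brackets denote averages in this state, and all observables are shifted to have zero mean.

We select a coordinate $X = \bm e\cdot\bm x$, where the unit vector $\bm e$ involves only coordinates of a common mass $m$.
We record linearly independent functions of the positions $\bm f = (f_1,\ldots,f_K)$, with $f_1 = X$.
The force along $X$ is $-Ts$, where $s = \bm e\cdot\bm\nabla U/T$.
We assume that $\bm f$ and $s$ have finite variance, and that $e^{-U/T}$ permits the integrations by parts that give $\av{s}=0$ and $\av{Xs}=1$.

The time average of an observable $g$ with rate $z>0$ is
\begin{align}
\bar g(z) = z\int_0^\infty dt\; e^{-zt} g(\bm x(t)) .
\end{align}
It has the statistics of the output of a low-pass filter with averaging time $1/z$.
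The measured quantities are
\begin{align}
\sigma^2 = \av{X^2}, \quad c_a = \av{f_a X}, \quad Q_{ab}(z) = \av{\bar f_a(z)\bar f_b(z)} ,
\end{align}
which we combine into
\begin{align}
Y(z) = \frac{1}{z\,[\,\bm c\cdot Q(z)^{-1}\bm c - \sigma^2\,]} . \label{Y}
\end{align}
For distinct rates $z_1,\ldots,z_n$ and $Y_k = Y(z_k)$, we define the estimate $D_n^*$ by
\begin{align}
\frac{1}{D_n^*} = \min_{\bm h \in \mathbb R^n \setminus 0} \frac{\sum_{k,l} h_k h_l\, (Y_k+Y_l)/(z_k+z_l)}{2\sum_{k,l} h_k h_l/(z_k+z_l)} . \label{estimate}
\end{align}
This is an $n\times n$ generalized eigenvalue problem that contains only measured quantities.

Our main result is the two-sided bound
\begin{align}
0 \leq \frac{1}{D_n^*} - \frac{1}{D} \leq \frac{\delta}{\Omega} . \label{main}
\end{align}
The left inequality holds for $n\geq1$ and the right one for $n \geq 2$, with
\begin{align}
\delta &= \min_{\bm v}\, \av{(s - \bm v\cdot\bm f)^2}, \label{delta}\\
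\Omega &= \frac{\Lambda^3 - \sum_k z_k^3}{3\Lambda^2}, \qquad \Lambda = \sum_k z_k . \label{Omega}
\end{align}
The static quantity $\delta$ is the variance of the part of $s$ that the observables do not capture.
Both inequalities are optimal, in the following sense.

(i) Let $X=x_1$ be the only observable.
For every $D' > D_n^*$, there is a system of the form \eqref{langevin} with diffusion coefficient $D'$ and exactly the same $\sigma^2$ and $Q(z_1),\ldots,Q(z_n)$.
Hence no larger lower bound follows from these data.

(ii) For all $D$, $\delta>0$ and $z_1,\ldots,z_n$ with $n \geq 2$, there are systems for which $1/D_n^*-1/D$ is arbitrarily close to $\delta/\Omega$.

The estimate can only grow when a rate is added, and $D_1^* = 1/Y_1$.
If $X$ is the only observable and its correlation function is integrable, then $D_1^*\to D^*$ as $z_1\to0$.
Equation~\eqref{old} is therefore the simplest limiting case of the left inequality.
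For two rates $z_1<z_2$, the determinant of the eigenvalue problem factorizes and gives
\begin{align}
\frac{1}{D_2^*} = \min\Big\{ \frac{z_2Y_1 - z_1Y_2}{z_2-z_1},\, \frac{z_2Y_2 - z_1Y_1}{z_2-z_1} \Big\} , \label{two}
\end{align}
with $\Omega = z_1z_2/(z_1+z_2)$.

\textit{A single tracked particle.}
Suppose that only $X=x_1$ is recorded and all other particles are hidden.
Then $\delta = \av{s^2} - 1/\sigma^2$.
Since $\Omega \geq (\Lambda - \max_k z_k)/3$, any $n \geq 2$ distinct averaging times between $t_0$ and $2t_0$ give
\begin{align}
0\leq \frac{1}{D_n^*} - \frac1D \leq \frac{6\,\delta\, t_0}{n-1} . \label{rate}
\end{align}
Thus $D_n^*\to D$ for every potential and every mass, however large $t_0$ is.
More generally, a bounded sequence of rates gives convergence whenever $\sum_k z_k$ diverges.
If the sum converges, then $\Omega \leq \Lambda/3$ stays bounded, and by (ii) the worst-case error at fixed $\delta$ does not vanish.

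By (i), finitely many variances of one coordinate never bound $D$ from above.
One additional static input is enough.
Suppose we know that $\delta\leq\delta_0$, for example from a bound on the mean curvature $\av{\partial_1^2U} = T\av{s^2}$ of a smooth potential.
Then, once $\Omega > \delta_0D_n^*$,
\begin{align}
D_n^* \leq D \leq \frac{D_n^*}{1-\delta_0 D_n^*/\Omega} .
\end{align}

\textit{Interacting particles.}
Next, consider $M$ identical particles at positions $\bm r_i$, with first components $x_i$.
Let $U = \sum_i V(\bm r_i) + U^\text{int}$, where $U^\text{int}$ is any interaction that is invariant under a common translation.
We choose $X = \sum_i x_i/\sqrt M$.
Internal forces cancel in this coordinate, as they do in Kohn's theorem \cite{Koh61}, and so
\begin{align}
s = \frac{1}{T\sqrt M}\sum_i \partial_x V(\bm r_i) . \label{onebody}
\end{align}
As observables we take the moments $\sum_i \Pi(\bm r_i)$, where $\Pi$ runs over the monomials of degree $1$ to $q$.
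If $V$ is a polynomial of degree at most $q+1$, then $s$ is a linear combination of these moments and $\delta=0$.
Equation~\eqref{main} then gives
\begin{align}
D_2^* = D \qquad \text{for all } z_1\neq z_2 . \label{exact}
\end{align}
This holds at any density and any damping, and the coefficients of $V$ need not be known.
In fact, Eq.~\eqref{identity} below shows that $Y(z) = 1/D + mz/T$ in this case, so the same data also give $m/T$.

For a general trap, Eq.~\eqref{onebody} implies
\begin{align}
\delta \leq M\min_{\deg \Pi\leq q} \av{(\partial_xV/T-\Pi)^2} ,
\end{align}
where the minimum is over polynomials and the average is over the one-particle density.
If this density has a finite exponential moment, polynomials are dense among its square-integrable functions.
Provided that $\partial_xV$ is square integrable, we then have $D_2^*\to D$ as $q\to\infty$ at any two fixed rates.

The moments do not require the particles to be labeled, or even resolved.
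Blurring the image with a fixed normalized kernel with finite moments replaces each moment by itself plus moments of lower degree.
This changes neither the span of the observables nor the centered coordinate $X$, so $Y(z)$ is unaffected.

\textit{Derivation of the bounds.}
Let $g$ and $g'$ be functions of the positions with finite variance.
By time reversal, their correlation function $C_{gg'}(t) = \av{g(\bm x(t))\,g'(\bm x(0))}$ is even in $t$ and symmetric in $g$ and $g'$.
We define
\begin{align}
(g,g')_z = z\int_0^\infty dt\; e^{-zt}C_{gg'}(t) = \av{\bar g(z)\, g'(\bm x(0))} .
\end{align}
Splitting the double time integral along its diagonal gives
\begin{align}
\av{\bar g(z)\,\bar g'(z')} = \frac{z'(g,g')_z + z\,(g,g')_{z'}}{z+z'} , \label{cov}
\end{align}
and in particular $Q_{ab}(z) = (f_a,f_b)_z$.
The number $(g,g)_z$ is the integral of $z^2/(z^2+\omega^2)$ over the spectral measure of $g$.
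Hence $(\cdot,\cdot)_z$ is a scalar product and $Q$ is invertible.
Moreover, $(g,g)_z$ increases to $\av{g^2}$ as $z\to\infty$, and is strictly smaller than this limit unless $g$ is constant along trajectories.

We first derive an exact expression for $Y$.
With $\tau = m\mu$ and the Wiener process $W$ defined by $\dot W = \bm e\cdot\bm\xi$, Eq.~\eqref{langevin} reads
\begin{align}
\tau\, d\dot X + dX + Ds\,dt = \sqrt{2D}\,dW . \label{eqX}
\end{align}
We multiply by $e^{-zt}g(\bm x(0))$, integrate over $t>0$ and average.
The noise and the initial velocity drop out, since they have zero mean and are independent of $\bm x(0)$.
What remains is
\begin{align}
\av{gX} = (g, X+\lambda s)_z, \qquad \lambda = \frac{D}{z(1+\tau z)} . \label{regression}
\end{align}
It follows that $g_z = \bm f\cdot Q^{-1}\bm c$ is the orthogonal projection of $X+\lambda s$ onto the span of $\bm f$, with
\begin{align}
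(g_z,f_a)_z = \av{Xf_a}, \quad (g_z,g_z)_z = \av{Xg_z} = \bm c\cdot Q^{-1}\bm c . \label{proj}
\end{align}
Setting $g = X+\lambda s$ in Eq.~\eqref{regression} shows that the squared norm of $X+\lambda s$ is $\sigma^2+\lambda$.
Since $X$ lies in the span, the Pythagorean theorem yields
\begin{align}
\bm c\cdot Q^{-1}\bm c - \sigma^2 &= \lambda\,[1-\lambda\Delta(z)] , \label{pyth} \\
\Delta(z) &= \min_{\bm v}\,(s-\bm v\cdot\bm f, s-\bm v\cdot\bm f)_z . \n
\end{align}
The left side of Eq.~\eqref{pyth} is at least $\sigma^4/Q_{11}-\sigma^2$.
This is positive, because Eq.~\eqref{eqX} does not allow $X$ to be constant in time.
Thus $Y$ is finite and positive, and
\begin{align}
Y(z) = \frac1D + \frac{mz}{T} + \frac{\Delta(z)}{z\,[1-\lambda\Delta(z)]} . \label{identity}
\end{align}
Here $0\leq\Delta(z)\leq\delta$.
As $z\to\infty$, we have $\lambda\to0$, and $\Delta\to\delta$ because the scalar products converge to the equal-time covariances.

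Second, we prove the lower bound.
We write $g_k = g_{z_k}$ and define
\begin{align}
\Phi_k = Y_k\,[\,\bar g_k(z_k) - X(0)\,], \quad N_k = \int_0^\infty e^{-z_kt}\,dW .
\end{align}
Equation~\eqref{proj} gives $\av{\bar g_k(z_k)X(0)}=\sigma^2$ and $(g_k,g_l)_{z_k} = \sigma^2+1/(z_lY_l)$.
Together with Eq.~\eqref{cov}, this yields
\begin{align}
\av{\Phi_k\Phi_l} = \frac{Y_k+Y_l}{z_k+z_l}, \qquad \av{N_kN_l} = \frac{1}{z_k+z_l} . \label{PhiPhi}
\end{align}
For the mixed term we use a forward-backward decomposition of the noise, as in Ref.~\cite{Lyo88}.
The process $\tilde W = W-\sqrt{2/D}\,X$ obeys Eq.~\eqref{eqX} with the sign of $dX$ reversed.
Its increments are therefore the noise increments of the time-reversed trajectory, and those before time $t$ are independent of $\bm x(t)$.
The increments of $W$ after time $t$ are also independent of $\bm x(t)$.
Consequently,
\begin{align}
\av{g(\bm x(t))N_l} &= \sqrt{\tfrac2D}\,\Big\langle g(\bm x(t))\int_0^t e^{-z_lt'}dX(t')\Big\rangle \n\\
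&= \sqrt{\tfrac2D}\,\Big[e^{-z_lt}C_{gX}(0) - C_{gX}(t) \n\\
&\qquad + z_l\int_0^t dt'\, e^{-z_lt'}C_{gX}(t-t')\Big] .
\end{align}
Averaging over $t$ with rate $z_k$, we find
\begin{align}
\av{\bar g(z_k)N_l} = \sqrt{\frac2D}\; z_k\,\frac{\av{gX}-(g,X)_{z_k}}{z_k+z_l} .
\end{align}
For $g=g_k$, the numerator equals $1/(z_kY_k)$ by Eq.~\eqref{proj}.
Since $\av{X(0)N_l}=0$, we obtain $\av{\Phi_kN_l} = \sqrt{2/D}/(z_k+z_l)$.
The variables $\Psi_k = \Phi_k-\sqrt{2/D}\,N_k$ thus have the covariance matrix
\begin{align}
\av{\Psi_k\Psi_l} = \frac{Y_k+Y_l-2/D}{z_k+z_l} . \label{pick}
\end{align}
This matrix is positive semidefinite, which is the left inequality in Eq.~\eqref{main}.

Third, we represent the error as a spectral integral.
We use Pick's interpolation theorem combined with the Herglotz representation \cite{Don74,Agl02}, in the following form.
Let $F$ be a real function on a set $S\subset(0,\infty)$.
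Suppose that its Pick matrix $[F(z_k)+F(z_l)]/(z_k+z_l)$ is positive semidefinite for every finite subset of $S$.
Then, on $S$,
\begin{align}
F(z) = Az + \int_{[0,\infty)} d\rho(\omega)\,\frac{z}{z^2+\omega^2} , \label{herglotz}
\end{align}
with $A\geq0$ and a positive measure $\rho$ for which the integral converges.
By Eq.~\eqref{pick}, this applies to $F=Y-1/D$ on $S=(0,\infty)$.
As $z\to\infty$, $F(z)/z$ tends to $A$, and $z[F(z)-Az]$ tends to the total mass of $\rho$.
Comparison with Eq.~\eqref{identity} gives
\begin{align}
A = m/T, \qquad \int d\rho = \delta .
\end{align}
We now set $h(t) = \sum_kh_ke^{-z_kt}$, with Laplace transform $\hat h(z) = \sum_kh_k/(z+z_k)$.
Inserting Eq.~\eqref{herglotz} into Eq.~\eqref{estimate} leads to
\begin{align}
\frac{1}{D_n^*}-\frac1D = \min_{\bm h} \frac{m\,h(0)^2/T + \int d\rho(\omega)\,|\hat h(i\omega)|^2}{2\int_0^\infty dt\; h(t)^2} . \label{gap}
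\end{align}
The right inequality in Eq.~\eqref{main} follows if we can find $h$ with
\begin{align}
h(0)=0, \quad |\hat h(i\omega)|\leq1, \quad \int_0^\infty dt\;h(t)^2 = \frac\Omega2 . \label{filter}
\end{align}

Finally, we construct this function.
We choose the unit of time so that $\Lambda=1$, and put $p=\sum_kz_k^3$, which is less than $1$ for $n\geq2$.
Then $\Omega=(1-p)/3$.
We define $\alpha = (1+2p)/3 = 1-2\Omega$ and
\begin{align}
B(z) &= \prod_k\frac{z-z_k}{z+z_k}, \\
H(z) &= 1+\tfrac12(z^2-\alpha)[1-B(z)] .
\end{align}
For large $z$, we have $B=e^{-2\theta}$ with $\theta = z^{-1}+pz^{-3}/3+O(z^{-5})$, so that
\begin{align}
\frac{1-B}{2} = \frac1z-\frac{1}{z^2}+\frac{p+2}{3z^3}-\frac{\alpha}{z^4}+O(z^{-5}) .
\end{align}
Hence $H = z+\Omega/z+O(z^{-3})$.
The only finite poles of $H$ are simple poles at $-z_k$.
Therefore $H=z+\sum_k\beta_k/(z+z_k)$ with real $\beta_k$, where $\sum_k\beta_k=\Omega$ and $\sum_k\beta_kz_k=0$.
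The function
\begin{align}
P(\omega) = \text{Re}\,H(i\omega) = \sum_k\frac{\beta_kz_k}{z_k^2+\omega^2} \label{P}
\end{align}
thus decays as $O(\omega^{-4})$, and $\int_{-\infty}^\infty d\omega\,P/(2\pi)=\Omega/2$.

We claim that $0\leq P\leq1$.
For $\omega>0$, let $u=1/\omega$ and $\phi(u)=\sum_k\arctan(z_ku)$.
Then $B(i\omega)=e^{2i\phi}$ and
\begin{align}
P = 1-(\omega^2+\alpha)\sin^2\phi .
\end{align}
This shows that $P\leq1$, and that $P\geq0$ for $\omega^2\leq2\Omega$.
In the remaining range $2\Omega u^2<1$, we compare $\phi$ with $\psi(u)=\arcsin(u/\sqrt{1+\alpha u^2})$.
The inequality of arithmetic and geometric means gives $z_k^2\leq p^{2/3}\leq\alpha$.
Using also $\alpha-p=\Omega$, we obtain
\begin{align}
\phi'(u) &= 1-\sum_k\frac{z_k^3u^2}{1+z_k^2u^2} \leq \frac{1+\Omega u^2}{1+\alpha u^2} \n\\
&\leq \frac{1}{(1+\alpha u^2)\sqrt{1-2\Omega u^2}} = \psi'(u) .
\end{align}
Both functions vanish at $u=0$, so $0\leq\phi\leq\psi<\pi/2$.
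Thus $\sin^2\phi\leq\sin^2\psi=1/(\omega^2+\alpha)$, which proves the claim.

By Eq.~\eqref{P}, $P(\omega)\prod_k(\omega^2+z_k^2)$ is a nonnegative even polynomial of degree at most $2n-4$.
By spectral factorization, it equals $|R(i\omega)|^2$ for a real polynomial $R$ of degree at most $n-2$.
We take $\hat h(z) = R(z)/\prod_k(z+z_k)$.
It has the required partial fraction expansion, with $h(0)=\sum_kh_k=0$ because $\hat h=O(z^{-2})$.
Since $|\hat h(i\omega)|^2=P(\omega)$, Parseval's identity gives the last condition in Eq.~\eqref{filter}.
This completes the proof of Eq.~\eqref{main}.

\textit{Optimality.}
Both (i) and (ii) are realized by a particle $X=x_1$ of mass $m$ coupled to finitely many hidden oscillators,
\begin{align}
U = \frac{Tx_1^2}{2\sigma^2} + \sum_{j\geq2}\frac{\kappa_j}{2}(x_j-a_jx_1)^2 . \label{network}
\end{align}
Here $\av{x_1^2}=\sigma^2$ and $\av{x_jx_1}=a_j\sigma^2$.
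We take $X$ as the only observable and set $\eta_j = \av{x_jx_1}-(x_j,x_1)_z$, so that $Y=Q/(z\sigma^2\eta_1)$.
Equation~\eqref{regression}, applied to each coordinate with $g=x_1$, gives
\begin{align}
(m_jz^2+z/\mu)\,\eta_j &= \kappa_j(a_j\eta_1-\eta_j), \qquad j\geq2, \\
(mz^2+z/\mu)\,\eta_1 &= \frac{TQ}{\sigma^2}-\sum_{j\geq2}a_j\kappa_j(a_j\eta_1-\eta_j) . \n
\end{align}
Eliminating the hidden coordinates, we find
\begin{align}
Y(z) = \frac1D+\frac{mz}{T}+\sum_{j\geq2}\rho_j\,\frac{z+\epsilon_j}{z^2+\epsilon_jz+\omega_j^2} , \label{Ynet}
\end{align}
with $\epsilon_j=1/(\mu m_j)$, $\omega_j^2=\kappa_j/m_j$ and $\rho_j=\kappa_ja_j^2/T$.
A Gaussian average gives $\delta=\sum_j\rho_j$.
At any fixed $\mu$, the parameters $\epsilon_j$, $\omega_j$ and $\rho_j$ can take arbitrary positive values.

To prove (i), let $D'>D_n^*$.
The matrix $1/(z_k+z_l)$ is positive definite, so by Eq.~\eqref{estimate} the numbers $Y_k-1/D'$ have a positive definite Pick matrix.
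The same is true of $y_k=Y_k-1/D'-mz_k/T$ for sufficiently small $m>0$.
Let $\mathcal C\subset\mathbb R^n$ be the convex cone formed by the values at $z_1,\ldots,z_n$ of all finite sums of the type appearing in Eq.~\eqref{Ynet}.
Its closure contains the vectors with components $z_k/(z_k^2+\omega^2)$ for every $\omega\geq0$.
It also contains their rescaled limit for $\omega\to\infty$, with components $z_k$.
By Eq.~\eqref{herglotz}, the closure therefore contains every vector whose Pick matrix is positive semidefinite.
Positive definiteness is an open condition, so $\bm y$ is an interior point of the closure.
A convex set in $\mathbb R^n$ has the same interior as its closure, and hence $\bm y\in\mathcal C$.
The corresponding system \eqref{network} with $\mu=D'/T$ reproduces $\sigma^2$ and all $Y_k$, and thus all $Q(z_k)$.

To prove (ii), consider $G=(1+B)/(1-B)$.
This real rational function has positive real part for $\text{Re}\,z>0$ and is imaginary on the imaginary axis.
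By Foster's reactance theorem \cite{Fos24}, it has the form \eqref{herglotz} with a measure consisting of finitely many atoms.
Restoring units, we have $G=\coth\theta=z/\Lambda+\Omega/z+O(z^{-3})$, so
\begin{align}
G(z) = \frac z\Lambda+\sum_j\frac{w_jz}{z^2+\omega_j^2}, \qquad \sum_jw_j=\Omega ,
\end{align}
with $w_j>0$.
Moreover, $G(z_k)=1$ for all $k$.
In Eq.~\eqref{Ynet}, we choose these frequencies, $\rho_j=\delta w_j/\Omega$ and $m=T\delta/(\Omega\Lambda)$, and let $\epsilon_j\to0$.
A vanishing frequency is approached from above.
Then every $Y_k$ tends to $1/D+\delta/\Omega$, and by Eq.~\eqref{estimate} so does $1/D_n^*$.
At the measured rates, the hidden oscillators imitate an additional friction.

\textit{Explicit demonstration.}
We evaluate the estimate analytically for the two interacting systems of Ref.~\cite{Dec18}.
The first consists of two overdamped particles with $U=k_xx^2/2+k_yy^2/2+\kappa(x-y)^2/2$.
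This has the form \eqref{network}.
With $a=\kappa/(k_y+\kappa)$ and $b=\mu(k_y+\kappa)$, the calculation above with zero masses gives $DY(z)=1+a^2b/(z+b)$.
The limit $z\to0$ reproduces the known value $D^*=D/(1+a^2)$, whereas Eq.~\eqref{two} yields
\begin{align}
D_2^* = D\,\Big[1+\frac{a^2b^2}{(z_1+b)(z_2+b)}\Big]^{-1} .
\end{align}
This exceeds $D^*$ for every pair of rates when $\kappa>0$.
For $k_y=0$, the rates $2b$ and $4b$ raise the estimate from $D/2$ to $15D/16$.
If $y$ is recorded as well, then $\delta=0$ and $D_2^*=D$.

The second system consists of $20$ underdamped repulsive particles in a three-dimensional trap,
\begin{align}
V(\bm r) = U_\text{T}\Big(\frac{r^2}{2L^2}-\frac{r^4}{8L^4}+\frac{r^6}{48L^6}\Big) .
\end{align}
At the highest density, the simulations of Ref.~\cite{Dec18} gave $D^*/D=0.90$ for moderate damping and $0.50$ for weak damping.
By Eq.~\eqref{onebody}, $s$ lies in the span of the three observables
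\begin{align}
\sum_ix_i, \qquad \sum_ix_ir_i^2, \qquad \sum_ix_ir_i^4 .
\end{align}
With these, $D_2^*/D$ is exactly $1$ in all eight settings considered there.
Barrier crossing causes no bias either: for a particle in a symmetric quartic double well, the observables $x$ and $x^3$ give $D_2^*=D$ at any barrier height.

\textit{Discussion.}
We have replaced the one-sided estimate \eqref{old} by the sharp two-sided bound \eqref{main}.
Its error can be removed either by adding averaging times or by adding observables.
For identical particles in a polynomial trap, finitely many of each are enough.

Several ingredients have a history.
For a single observable, $TY(z)-mz$ is the Laplace transform of Mori's memory kernel \cite{Mor65}, whose positivity properties are used in the analysis of friction \cite{Str20,Bra26}.
In this case, the inequality $\text{Re}\,Y(i\omega)\geq1/D$ on the imaginary axis is the equilibrium form of the bound in Ref.~\cite{Dec26}.
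Equation~\eqref{pick} can be viewed as a fluctuation-response inequality with the contribution of the initial state subtracted \cite{Vu26}.
In signal processing, variances of filter outputs serve as data for Pick interpolation \cite{Byr00}, and a smallest eigenvalue identifies a floor of white noise \cite{Pis73,Geo07}.
What we add is the estimate for nonlinear observables with its exactness \eqref{exact}, the sharp error $\delta/\Omega$, and the proof of optimality within Langevin dynamics.

Our statements concern exact equilibrium covariances, and we have not analyzed sampling errors.
For many closely spaced rates, Eq.~\eqref{estimate} is ill conditioned, so reaching the accuracy \eqref{rate} requires increasingly precise data.
The two-rate formula is stable in this respect: for $z_2=2z_1$, it amplifies errors in $Y_1$ and $Y_2$ by at most a factor of three.
Statement (i) allows hidden particles of arbitrary mass, and prior knowledge of the masses may permit better bounds.
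Finally, we have assumed a constant mobility, which leaves the case of hydrodynamic interactions open.

\end{document}
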